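# Quartic Gauge Boson Couplings from Final-State Phases at Lepton Colliders

Claude

*Autonomous unpublished manuscript*

**Pair Production versus WWZ/ZZZ Production and WW-Fusion**

**Abstract.** We show that quartic couplings of the longitudinal weak bosons can be measured competitively through the rescattering phases in $\ell^+\ell^-\to W^+W^-,\,Zh$. These phases are linear in the couplings and need no counterterm. We construct angular weights for semileptonic and dileptonic $W$ pairs and derive their statistical power in closed form. The information grows as $s^3$, whereas we prove that no tree-level analysis of $WWZ/ZZZ$ production can do better than $s^2$. For a 10 TeV muon collider and no flavor tagging, we find $|f_{S0}|<0.0069$ and $|f_{S1}|<0.010$ TeV$^{-4}$ at 95% C.L. These limits are about five and two times stronger than the best published fusion projections known to us. All our projections are statistical and use leading-order rates.

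## 1. Goldstone Boson Scattering and Quartic Gauge Boson Couplings

The electroweak chiral Lagrangian has five next-to-leading order operators whose lowest vertices contain four gauge bosons:

$$
\begin{aligned}
{\cal L}={}&\alpha_4[{\rm Tr}\,{\cal V}_\mu{\cal V}_\nu]^2+\alpha_5[{\rm Tr}\,{\cal V}_\mu{\cal V}^\mu]^2+\alpha_6\,{\rm Tr}({\cal V}_\mu{\cal V}_\nu)\,{\rm Tr}({\cal T}{\cal V}^\mu)\,{\rm Tr}({\cal T}{\cal V}^\nu)\\
&+\alpha_7\,{\rm Tr}({\cal V}_\mu{\cal V}^\mu)[{\rm Tr}\,{\cal T}{\cal V}_\nu]^2+\tfrac12\alpha_{10}[{\rm Tr}({\cal T}{\cal V}_\mu)\,{\rm Tr}({\cal T}{\cal V}_\nu)]^2 .
\end{aligned}\tag{1}
$$

Here ${\cal V}_\mu=(D_\mu U)U^\dagger$, ${\cal T}=U\tau_3U^\dagger$ and $\alpha_n=\ell_nv^2/\Lambda^2$. We add (1) to the Standard Model (SM) with its light Higgs boson.

Han, He and Yuan [1] determined the reach of $e^+e^-\to WWZ,ZZZ$ for these couplings. They found that this annihilation mechanism is suppressed by powers of $v/\sqrt s$ relative to $WW$-fusion, which prevails at high energy. Both mechanisms were later studied with detector simulation [2]. Since the Higgs discovery, the strongest multi-TeV projections known to us have come from fusion, at CLIC [3] and at muon colliders [4].

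A third mechanism is rescattering of the final pair in $e^+e^-\to W_L^+W_L^-$. The idea is old [5,6]. It was developed to search for vector resonances and for the low-energy-theorem phase of Higgsless theories. That work includes likelihood fits with charm tagging [7], T-odd azimuthal correlations and transverse beams [8], and an LHC analogue [9]. We have not found it used to bound the couplings (1) in the presence of a light Higgs boson.

In this Letter we derive the phases generated by (1) and by its Higgs doublet counterparts, give explicit observables with their exact leading-power sensitivities, and compare them with the other two mechanisms. We work at leading power in $m_W/\sqrt s$ and in the narrow width approximation. Everything applies equally to electron and muon beams.

## 2. Relations to Final-State Phases

By unitarity, the absorptive part of the one-loop amplitude $e^+e^-\to f$ is a sum over two-body states $X$ of products of tree amplitudes $e^+e^-\to X$ and $X\to f$. The quartic couplings enter only the second factor. Each transverse leg of a quartic vertex costs a factor $m_W/\sqrt s$, so at leading power both $X$ and $f$ consist of Goldstone or Higgs bosons. Such pairs are produced in the $P$ wave.

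Let $m_a$ be the real tree amplitudes for producing these pairs. Let $t_{ab}=\frac1{32\pi}\int d\cos\theta\,\cos\theta\,{\cal M}_{ab}$ be their $P$-wave scattering matrix. Then

$$
m_a\to m_a(1+R_a+i\delta_a),\qquad \delta_a=\sum_bt_{ab}\,m_b/m_a ,\tag{2}
$$

which is Watson's theorem to first order. The real part $R_a$ is ultraviolet divergent and mixes with unknown contact terms. The phase $\delta_a$ is finite and unambiguous.

**The Chiral Operators**

The pair $Z_LZ_L$ has no $P$ wave, and (1) has no four-point vertex containing $h$. Hence only $W_L^+W_L^-\to W_L^+W_L^-$ contributes, with

$$
{\cal M}=\left[4\alpha_4(s^2+t^2+2u^2)+8\alpha_5(s^2+t^2)\right]/v^4 .
$$

The terms of $t^2$ and $u^2$ linear in $\cos\theta$ are $\mp\frac12s^2\cos\theta$. Therefore

$$
\delta=\frac{(\alpha_4-2\alpha_5)\,s^2}{24\pi v^4}=3.61\,(\alpha_4-2\alpha_5)\left(\frac{s}{{\rm TeV}^2}\right)^2,\tag{3}
$$

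for any $\alpha_{6,7,10}$.

**The Higgs Doublet Operators**

Recent projections use the dimension-eight basis [10]

$$
{\cal L}=f_{S0}X_{\mu\nu}X^{\mu\nu}+f_{S1}(X_\mu^{\ \mu})^2+f_{S2}X_{\mu\nu}X^{\nu\mu},\qquad X_{\mu\nu}=(D_\mu H)^\dagger D_\nu H,
$$

where we absorb $\Lambda^{-4}$ into the coefficients. Its four-gauge-boson vertices are those of (1) with

$$
\alpha_4=\frac{v^4f_{S0}}8,\quad \alpha_5=\frac{v^4(f_{S1}+f_{S2}-f_{S0})}{16},\quad \alpha_6=-\alpha_7=\frac{v^4(f_{S2}-f_{S0})}{16},\quad\alpha_{10}=0 .
$$

It also couples $W^+W^-$ to $Zh$. The amplitude for $H_a\bar H_b\to H_c\bar H_d$ is

$$
{\cal M}=\tfrac12(f_{S0}u^2+f_{S1}s^2+f_{S2}t^2)\,\delta_{ab}\delta_{cd}+\tfrac12(f_{S0}u^2+f_{S1}t^2+f_{S2}s^2)\,\delta_{ac}\delta_{bd}.
$$

In the basis $(W_L^+W_L^-,\,Z_Lh)$ this gives

$$
(t_{ab})=\frac{s^2}{192\pi}\left[(f_{S0}-f_{S2})\begin{pmatrix}1&1\\1&1\end{pmatrix}+(f_{S0}-f_{S1})\begin{pmatrix}1&0\\0&1\end{pmatrix}\right].
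$$

The production amplitudes are proportional to $g^2T_3^eT_3^H+g'^2Y^eY^H$. They are $\frac14(-g^2-g'^2,\ g^2-g'^2)$ for $e_L^-$ and $-\frac12g'^2(1,1)$ for $e_R^-$. By (2), the $W_L^+W_L^-$ phase for left-handed electrons is

$$
\delta=\frac{s^2}{192\pi}\left[(1+2s_W^2)f_{S0}-f_{S1}-2s_W^2f_{S2}\right].\tag{4}
$$

The $Z_Lh$ phases for the two electron helicities differ by

$$
\Delta\equiv\delta_L^{Zh}-\delta_R^{Zh}=\frac{c_W^2}{\cos2\theta_W}\,\frac{\alpha_6\,s^2}{6\pi v^4}.\tag{5}
$$

The couplings of Ref. [3] correspond to $f_{S0}=f_{S2}=F_{S0}/2$ and $f_{S1}=F_{S1}$. For them, $\delta=s^2(F_{S0}/2-F_{S1})/192\pi$.

## 3. Testing Quartic Gauge Boson Couplings via $W^+W^-/Zh$-Production

**The Angular Distribution**

Take $\hat z$ along the $W^-$, and the electron direction to be ${\bf b}=(\sin\theta,0,c)$ with $c=\cos\theta$. The left-handed current is $\sqrt s\,{\bf l}$, where ${\bf l}=(c,-i,-\sin\theta)$. For transverse polarization vectors, $s$-channel and neutrino exchange give

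$$
\frac{g^2}2\left[(\epsilon_1\!\cdot\!\epsilon_2)\,l_z-\frac{(\epsilon_1\!\cdot\!{\bf b})(\epsilon_2\!\cdot\!{\bf l})+(\epsilon_2\!\cdot\!{\bf b})(\epsilon_1\!\cdot\!{\bf l})+(\epsilon_1\!\cdot\!\epsilon_2)\,l_z}{1-c}\right].
$$

The longitudinal amplitude is $\frac12g^2r\,l_z$ with $r=1/(2c_W^2)$, and mixed amplitudes are power suppressed. These are the standard high-energy amplitudes [11]. Including the phase, the spin state of the pair is

$$
-\frac{g^2}2\sin\theta\left[re^{i\delta}\,\hat z\hat z+A\,{\bf e}_-{\bf e}_--{\bf e}_+{\bf e}_+\right],\qquad A=\frac{1+c}{1-c},\quad {\bf e}_\pm=\frac{\hat x\pm i\hat y}{\sqrt2}.
$$

Right-handed electrons produce only the $\hat z\hat z$ term, with $r$ replaced by $\tan^2\theta_W$.

Let $(\theta_i,\phi_i)$ be the direction of the decay *fermion* in the rest frame of $W^-$ ($i=1$) or $W^+$ ($i=2$), using the same axes for both. Write $c_i=\cos\theta_i$, $s_i=\sin\theta_i$ and $\psi=\phi_1+\phi_2$. Each decay contracts a spin index with $\sqrt{3/2}\,(\hat\theta_i+i\hat\phi_i)$. Before branching ratios, the event distribution is

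$$
dN=\frac{N_0}{r^2}\,P\;\frac34(1-c^2)\,dc\,\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi},
$$

$$
P=\frac94\left|re^{i\delta}s_1s_2+\frac A2(1+c_1)(1+c_2)e^{-i\psi}-\frac12(1-c_1)(1-c_2)e^{i\psi}\right|^2+\frac94\rho\tan^4\!\theta_W\,s_1^2s_2^2 .\tag{6}
$$

For longitudinal beam polarizations $P_\mp$ and luminosity $L$, we define $L_{L,R}=\frac14L(1\mp P_-)(1\pm P_+)$ and $\rho=L_R/L_L$. With $g_Z=g/c_W$, the number of longitudinal pairs from left-handed electrons is

$$
N_0=\frac{L_L\,g_Z^4}{384\pi s}=L_L\times98.8\ {\rm fb}\times\frac{{\rm TeV}^2}{s}.\tag{7}
$$

Numerical values use $g^2=0.426$, $s_W^2=0.23$ and $v=246.2$ GeV.

We estimate $\delta$ from the sum of a weight $O$ over events. Let $[\,\cdot\,]$ denote the average with the normalized measure multiplying $P$ in $dN$. For Poisson statistics the error is $I^{-1/2}$, where

$$
I=N_0\,k,\qquad k=\frac{[O\,\partial_\delta P]^2}{r^2\,[O^2P]}\bigg|_{\delta=0}.\tag{8}
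$$

The information $I$ of independent samples adds.

Our weights are proportional to $\sin\psi$. The azimuthal averages of $\sin^2\psi$, $\sin^2\psi\cos\psi$ and $\sin^2\psi\cos2\psi$ are $\frac12$, $0$ and $-\frac14$. With $\bar r^2=r^2+\rho\tan^4\theta_W$, Eq. (6) then gives

$$
\langle\sin\psi\,\partial_\delta P\rangle_\phi=-\tfrac98\,r\,s_1s_2\left\{A(1+c_1)(1+c_2)+(1-c_1)(1-c_2)\right\},\tag{9}
$$

$$
\langle\sin^2\!\psi\,P\rangle_\phi=\tfrac9{32}\left\{(4\bar r^2+A)s_1^2s_2^2+A^2(1+c_1)^2(1+c_2)^2+(1-c_1)^2(1-c_2)^2\right\}.\tag{10}
$$

**Both Fermion Directions Known**

This case covers semileptonic events with a tagged charm jet. We choose

$$
O_1=(1-c)\,s_1s_2\sin\psi .
$$

The factor $1-c$ removes the neutrino pole. The decay averages are $\langle s_i^2\rangle=\frac23$, $\langle s_i^4\rangle=\frac8{15}$ and $\langle s_i^2(1\pm c_i)^2\rangle=\frac45$. Since $[c^2]=\frac15$,

$$
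[O_1\partial_\delta P]=-r,\qquad[O_1^2P]=\frac1{50}\left[22+14c^2+16\bar r^2(1-c)^2\right]=\frac{62+48\bar r^2}{125}.
$$

Hence

$$
k_1=\frac{125}{62+48\bar r^2}.\tag{11}
$$

**An Untagged Hadronic Decay**

Since $P$ is symmetric under $1\leftrightarrow2$, let 1 label the leptonic decay. The jet ambiguity is $(c_2,\psi)\to(-c_2,\psi+\pi)$. It leaves invariant the weight

$$
O_2=(1-c)\,q\,s_1s_2c_2\sin\psi,\qquad q=c+c_1 .
$$

We use $A(1+c_1)-(1-c_1)=2q/(1-c)$. The averages of $s_2^2c_2^2$, $s_2^4c_2^2$ and $s_2^2c_2^2(1\pm c_2)^2$ are $\frac2{15}$, $\frac8{105}$ and $\frac4{21}$.

Let $E$ be the average over independent $c$ and $c_1$, each with density $\frac34(1-x^2)$ and moments $Ex^2=\frac15$, $Ex^4=\frac3{35}$. Then

$$
[O_2\partial_\delta P]=-\tfrac15\,r\,Eq^2=-\tfrac2{25}\,r,
$$

$$
[O_2^2P]=\tfrac1{140}\,E\,q^2\left\{8\bar r^2(1-c)^2s_1^2+2(1-c^2)s_1^2+10(1+cc_1)^2+10q^2\right\}.
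$$

Without their prefactors, the four expectations are $\frac{64}{175}$, $\frac{32}{175}$, $\frac{104}{175}$ and $\frac{72}{175}$. Thus $[O_2^2P]=8(57+16\bar r^2)/6125$, and

$$
k_2=\frac{49}{10\,(57+16\bar r^2)}.\tag{12}
$$

**Two Leptonic Decays**

Despite the two neutrinos, these events retain at least half of $k_1$. At high energy the lepton directions fix $c$ and the production plane, and the lepton energies $\frac14\sqrt s\,(1+c_i)$ fix $c_{1,2}$.

Represent transverse vectors by complex numbers and put $\tau_i=\tan(\theta_i/2)$. The acollinearity of the two leptons is $2m_W/\sqrt s$ times

$$
w=\tau_1e^{i\phi_1}-\tau_2e^{i\phi_2}=|w|e^{i\chi}.
$$

This determines the azimuths up to the reflection $\phi_i\to2\chi-\phi_i$. Writing $\psi=2\chi+\omega$, we see that $\chi$ and $\cos\omega$ are measurable. Moreover,

$$
e^{i\omega}=\frac{\tau_1\zeta-\tau_2}{\tau_1-\tau_2\zeta},\qquad\zeta=e^{i(\phi_2-\phi_1)}.
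$$

In the flat azimuthal measure, $\chi$ and $\zeta$ are independent and uniform. Either $e^{i\omega}$ or its inverse is analytic for $|\zeta|\le1$. The mean value theorem therefore gives $\langle\cos2\omega\rangle=x^2$, with $x=\min(\tau_1/\tau_2,\tau_2/\tau_1)$. Consequently

$$
\kappa\equiv\langle\cos^2\omega\rangle=\tfrac12(1+x^2)\ge\tfrac12 .
$$

We take

$$
O_3=(1-c)\,s_1s_2\,\sin2\chi\,\cos\omega/\kappa .
$$

Because $\langle\sin2\chi\cos\omega\sin\psi\rangle=\kappa/2$, this weight has the same signal as $O_1$. Its variance receives three contributions.

- The $\psi$-independent part of $P$ contributes $1/\kappa$ times as much as for $O_1$.
- The $\cos\psi$ part vanishes on averaging over $\chi$.
- The $\cos2\psi$ part, which is positive for $O_1$, is multiplied by $\langle\cos^2\omega\cos2\omega\rangle/\kappa^2\le1/\kappa$.

Thus $[O_3^2P]\le2[O_1^2P]$, and

$$
k_3\ge k_1/2 .\tag{13}
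$$

**The Combined Sensitivity**

The branching ratios for $\ell=e,\mu$ are $B_{\ell h}=0.291$ and $B_{\ell\ell}=0.0467$. If a fraction $\varepsilon$ of the hadronic decays is tagged, the three weights together give $I\ge\eta N_0$, with

$$
\eta=B_{\ell h}\left[\varepsilon k_1+(1-\varepsilon)k_2\right]+\tfrac12B_{\ell\ell}\,k_1 .\tag{14}
$$

Combining (3), (7) and (14), we obtain our main result. The $1\sigma$ error on $\alpha_4-2\alpha_5$ is at most

$$
\boxed{\ \frac{24\pi v^4}{g_Z^2\,s^{3/2}}\left(\frac{384\pi}{\eta L_L}\right)^{1/2}.}\tag{15}
$$

We consider three scenarios.

| Scenario | Events used | $\eta$ ($\rho=0$) | $\eta$ ($\rho=1$) |
|---|---|---|---|
| A | semileptonic, no tagging | 0.0224 | 0.0219 |
| B | A plus dileptonic | 0.058 | 0.056 |
| C | B with charm tagging, $\varepsilon=1/6$ | 0.128 | 0.122 |

Scenario C adopts the pure charm tag of 33% efficiency assumed in Ref. [7]. Right-handed collisions hardly dilute the measurement, so unpolarized muon beams are adequate. A cut $|c|<0.9$ removes 1.5% of the signal of $O_{1,3}$ and less than 4.4% of that of $O_2$. It cannot increase the variances, so it weakens the limits by less than 5%.

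The weights also have a useful symmetry. CP exchanges the labels 1 and 2, while naive time reversal sends $\phi_i\to-\phi_i$. Summed over both lepton charges, all three weights are CP-even and odd under naive time reversal. By CPT, their means vanish in the absence of absorptive parts [11]. No tree-level operator, whether CP-conserving or not, can imitate the signal, and neither can the real part $R_a$ in (2).

**Transverse Beams and $Zh$**

The phase difference (5) can be measured without decay angles. Let $\varphi$ be the azimuth of the $Z$ about the beam, measured from the axis of the transverse polarizations $P_\mp^T$. The two helicity amplitudes are $m_{L,R}\,e^{i\delta_{L,R}}\sin\theta\,e^{\mp i\varphi}$, with $m_L=\frac14(g^2-g'^2)$ and $m_R=-\frac12g'^2$. Hence

$$
\frac{d\sigma}{d\varphi}=\frac{\sigma_{Zh}}{2\pi}\left[1\pm D\cos(2\varphi-\Delta)\right],\qquad\sigma_{Zh}=\frac{m_L^2+m_R^2}{96\pi s},
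$$

$$
D=\frac{2|m_Lm_R|}{m_L^2+m_R^2}\,|P_-^TP_+^T|=0.987\,|P_-^TP_+^T| ,
$$

where the sign depends on the relative orientation of the spins. Azimuthal asymmetries of this kind were proposed for contact interactions in Ref. [12]. For $N$ events, the Fisher information on $\Delta$ is

$$
N\int\frac{d\varphi}{2\pi}\,\frac{D^2\sin^22\varphi}{1\pm D\cos2\varphi}=N\left(1-\sqrt{1-D^2}\right).\tag{16}
$$

Consider the last collider stage of Ref. [1], with 1.6 TeV and 200 fb$^{-1}$, and rotate its 90% and 65% polarizations into the transverse plane. The mode $Zh\to q\bar q\,b\bar b$, with branching ratio 0.40, gives $N\simeq390$ and an error of 0.12 on $\Delta$. For a doublet Higgs field and $\Lambda=2$ TeV this implies

$$
|\ell_6|=|\ell_7|<0.10\qquad(90\%\ {\rm C.L.}),\tag{17}
$$

independently of $\ell_{4,5}$. For comparison, Ref. [1] varied $\ell_6$ alone and obtained 0.28 from $WWZ/ZZZ$ and 0.22 from fusion.

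## 4. Interplay with $WWZ/ZZZ$-Production and $WW$-Fusion

We first bound what any analysis of triple boson production can achieve. At tree level, $d\sigma_\alpha=\|M_0+\alpha M_1\|^2d\Phi$, where the norm sums over unobserved labels and $\Phi$ includes all decay angles.

The overlap (Bhattacharyya coefficient) of the Poisson likelihoods for the values $\alpha$ and 0 is $e^{-Z^2/8}$, where $Z^2$ is defined below. The triangle inequality gives

$$
Z^2\equiv4L\int\left(\sqrt{d\sigma_\alpha}-\sqrt{d\sigma_0}\right)^2\le4L\alpha^2\int\|M_1\|^2d\Phi\equiv4L\sigma_2 .\tag{18}
$$

Cuts, binning and smearing cannot increase $Z$. As $\alpha\to0$, $Z^2/\alpha^2$ becomes the Fisher information, and (18) is the familiar quantum bound on it [13]. Since (18) holds for all $\alpha$, it also covers analyses based on the quadratic term.

To evaluate $\sigma_2$, define $\alpha_{46}=\alpha_4+\alpha_6$, $\alpha_{57}=\alpha_5+\alpha_7$ and $\alpha_Z=\alpha_4+\alpha_5+2(\alpha_6+\alpha_7+\alpha_{10})$. The relevant vertices are

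$$
g^2g_Z^2\left[\alpha_{46}(W^+\!\cdot\!Z)(W^-\!\cdot\!Z)+\alpha_{57}(W^+\!\cdot\!W^-)(Z\!\cdot\!Z)\right]+\tfrac14g_Z^4\alpha_Z(Z\!\cdot\!Z)^2 .
$$

At leading power all three bosons are longitudinal. With $y_i=1-2E_i/\sqrt s$ and ${\bf u}_i=y_i{\bf p}_i$, the virtual $Z$ couples to the currents

$$
{\bf J}_{WWZ}=\frac{4g_Zs}{v^3}\left[\alpha_{46}({\bf u}_++{\bf u}_-)+2\alpha_{57}{\bf u}_0\right],\qquad{\bf J}_{ZZZ}=\frac{8g_Zs}{v^3}\,\alpha_Z\sum_i{\bf u}_i .
$$

Phase space is flat on $\sum y_i=1$, with volume $s/256\pi^3$. From ${\bf p}_i^2=\frac s4(1-y_i)^2$ and ${\bf p}_i\!\cdot\!{\bf p}_j=\frac s4(y_iy_j-y_k)$ we find

$$
\langle{\bf u}_i^2\rangle=\frac s{120},\qquad\langle{\bf u}_i\!\cdot\!{\bf u}_j\rangle=-\frac s{720}\quad(i\ne j).
$$

An electron of definite helicity has $Z$ coupling $g_Zg_e$, with $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. Its cross section is $g_Z^2g_e^2\langle{\bf J}^2\rangle/(768\pi^3s)$, with an extra factor $1/6$ for $ZZZ$. The two channels sum to

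$$
\sigma_2=\frac{g_Z^4g_e^2\,s^2}{17280\,\pi^3v^6}\,Q,\qquad Q=5\alpha_{46}^2-4\alpha_{46}\alpha_{57}+12\alpha_{57}^2+4\alpha_Z^2 .\tag{19}
$$

For left-handed beams, (15), (18) and (19) bound the ratio of the Fisher informations along any direction in coupling space:

$$
\frac{I(W^+W^-)}{I(WWZ+ZZZ)}\ \ge\ \frac{5\eta}{256\,g_L^2}\,\frac{(\alpha_4-2\alpha_5)^2}{Q}\,\frac s{v^2}.\tag{20}
$$

The suppression of annihilation found in Ref. [1] is thus absent for the two-body phase, whose information has the same $s^3$ growth as the anomalous fusion rate.

For $\alpha_5$ alone, the right side of (20) exceeds one above $\sqrt s=6.4$, 4.0 and 2.7 TeV in scenarios A, B and C. For $\alpha_4$ alone the corresponding energies are 9.5, 5.9 and 4.0 TeV. Above them, our weights outperform every tree-level triple boson analysis, including an ideal one that uses all decay modes and spin information.

The two mechanisms are also complementary. Triple boson production depends only on $\alpha_{46}$, $\alpha_{57}$ and $\alpha_Z$, and the phase (3) supplies a fourth independent combination. Conversely, $Q$ is positive along the custodial direction $\alpha_4=2\alpha_5$, where the phase vanishes.

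For the comparison with fusion we use the energies, luminosities and confidence levels of Refs. [3,4]. The results, collected in Table 1, are subject to four qualifications.

1. **Experimental effects.** We include no detector response, reducible background, beam energy loss or electroweak Sudakov suppression, whereas Ref. [4] includes a fast detector simulation. An overall efficiency $\epsilon$ weakens our limits by $\epsilon^{-1/2}$. In scenario B at 10 TeV, the improvement survives down to $\epsilon\simeq0.04$ for $f_{S0}$ and $\epsilon\simeq0.3$ for $f_{S1}$. The dileptonic weight is the most exposed to initial-state radiation, which is why scenario A is listed separately.

2. **The SM phase.** Electroweak loops add an absorptive part of order $\alpha_W\ln(s/m_W^2)$, a few tenths of a radian. It is independent of the quartic couplings and follows from the known one-loop amplitudes [14]. We have not evaluated it, and we assume it is subtracted with an error below the statistical one. Dimension-six operators are set to zero, as in Refs. [3,4].

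3. **Unitarity.** The isoscalar $S$ wave, $(7\alpha_4+11\alpha_5)s^2/6\pi v^4$, is much larger than (3). At our one-parameter limits it exceeds its unitarity bound at the full collider energy, as also happens for the limits of Ref. [4]. Under the partial-wave unitarization of Ref. [3], the $P$-wave phase changes only at third order. Independently of any such prescription, the measured quantity is the $P$-wave phase at energy $\sqrt s$.

4. **Fusion may improve.** We compare with published fusion analyses. We do not prove that an optimal fusion analysis would be weaker than ours.

## 5. Conclusions

The rescattering phase in $W$ pair production measures $\alpha_4-2\alpha_5$ linearly, with the precision (15). At high energy this exceeds the ultimate tree-level reach of $WWZ/ZZZ$ production by a factor that grows as $\sqrt s$.

At a 10 TeV muon collider, scenario B improves the published limits on $f_{S0}$ and $f_{S1}$ by factors of 4.8 and 1.9. With charm tagging the factors become 7 and 2.8, and the limit on $f_{S2}$ improves slightly as well. At 3 TeV the gain over Ref. [3] is roughly a factor of 3 to 6 in scenario B.

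At the 1.6 TeV collider of Ref. [1], all three scenarios improve on its $WWZ/ZZZ$ bounds for $\ell_{4,5}$. They do not reach its fusion bounds, $-0.13\le\ell_4\le0.10$ and $-0.08\le\ell_5\le0.06$. Those bounds benefited from interference with the growing Higgsless amplitude, which the light Higgs boson removes [3].

For a doublet Higgs field, transversely polarized beams give separate access to $\ell_6=-\ell_7$ through (17). Without the doublet assumption, our method does not improve the bounds on $\ell_{6,7,10}$.

**Table 1.** One-parameter limits on the absolute values of the couplings, from (3), (4), (7) and (14). The $f$ and $F$ coefficients are in TeV$^{-4}$, and $\Lambda=2$ TeV for $\ell_n$. The entries from Ref. [1] are its $WWZ/ZZZ$ bounds. Ref. [3] quotes about 5 TeV$^{-4}$ from two-parameter contours, improved by a factor 1.5 with polarization.

| Collider | $N_0$ | Coupling | A | B | C | Published |
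|---|---|---|---|---|---|---|
| 1.6 TeV, 0.2 ab$^{-1}$, $P_\mp=(-0.9,0.65)$, 90% C.L. | 6050 | $\ell_4$ | 0.39 | 0.25 | 0.17 | $[-0.50,0.58]$ [1] |
| | | $\ell_5$ | 0.20 | 0.12 | 0.083 | $[-0.54,0.36]$ [1] |
| 3 TeV, 2 ab$^{-1}$, $P_\mp=(-0.8,0)$, 90% C.L. | 9880 | $F_{S0}$ | 1.7 | 1.0 | 0.69 | $\sim3$ [3] |
| | | $F_{S1}$ | 0.83 | 0.51 | 0.35 | $\sim3$ [3] |
| 6 TeV, 4 ab$^{-1}$, unpolarized, 95% C.L. | 2740 | $f_{S0}$ | 0.081 | 0.051 | 0.034 | $[-0.19,0.18]$ [4] |
| | | $f_{S1}$ | 0.12 | 0.074 | 0.050 | 0.11 [4] |
| | | $f_{S2}$ | 0.26 | 0.16 | 0.11 | 0.11 [4] |
| 10 TeV, 10 ab$^{-1}$, unpolarized, 95% C.L. | 2470 | $f_{S0}$ | 0.011 | 0.0069 | 0.0047 | $[-0.034,0.033]$ [4] |
| | | $f_{S1}$ | 0.016 | 0.010 | 0.0068 | 0.019 [4] |
| | | $f_{S2}$ | 0.035 | 0.022 | 0.015 | 0.019 [4] |

## References

1. T. Han, H.-J. He and C.-P. Yuan, hep-ph/9711429.
2. M. Beyer *et al.*, hep-ph/0604048.
3. C. Fleper, W. Kilian, J. Reuter and M. Sekulla, Eur. Phys. J. C **77** (2017) 120, arXiv:1607.03030.
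4. B. Abbott *et al.*, arXiv:2203.08135, Table I.
5. F. Iddir, A. Le Yaouanc, L. Oliver, O. Pène and J.-C. Raynal, Phys. Rev. D **41** (1990) 22.
6. H. Murayama and M. E. Peskin, hep-ex/9606003, and references therein.
7. T. L. Barklow, hep-ph/0106046 and hep-ph/0112286.
8. B. Ananthanarayan, M. Patra and P. Poulose, arXiv:1112.5020, and references therein.
9. H. Murayama, V. Rentala and J. Shu, arXiv:1401.3761.
10. O. J. P. Éboli, M. C. Gonzalez-Garcia and J. K. Mizukoshi, hep-ph/0606118; O. J. P. Éboli and M. C. Gonzalez-Garcia, arXiv:1604.03555.
11. K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B **282** (1987) 253.
12. K. Rao and S. D. Rindani, Phys. Lett. B **642** (2006) 85.
13. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72** (1994) 3439; for collider applications, T. Ai, Q. Bi, Y. He, J. Liu and X.-P. Wang, arXiv:2506.10673.
14. M. Böhm *et al.*, Nucl. Phys. B **304** (1988) 463.
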